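\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\subjclass[2020]{14E08, 14M15, 14J45}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Sp}{\mathbb S_{10}}
\newcommand{\OP}{\mathbb{OP}^2}
\newcommand{\g}{\mathfrak g}

\title[Rationality of quadric sections]{Rationality of quadric sections of
$\Gr(2,6)$, the spinor tenfold and the Cayley plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Degeneration methods show that a very general hypersurface of degree at least
four in $\Gr(2,n)$ is not stably rational. Quadric sections are known to be
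rational for $n\le 5$.

We prove that every smooth quadric section of $\Gr(2,6)$ is rational, and that
the same holds for the spinor tenfold and the Cayley plane. We also show that a
very general hypersurface of degree $d$ in $\Gr(2,6)$ is stably rational if and
only if $d\le2$, and that every $\Gr(2,n)$ has smooth rational quadric sections.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Degeneration methods and the main results}
We work over $\C$. Using the stable birational volume of \cite{NS19,NO21} and
the tropical method of \cite{NO22}, Yoshino \cite{Y24} proved that stable
irrationality passes from a very general hypersurface of degree $d$ in
$\PP^{2n-5}$ to a very general hypersurface of degree $d$ in $\Gr(2,n)$. The
hypothesis is now known for all $d\geq4$, by Hotchkiss \cite{H26} and
B\"ohning--von Bothmer--Pirutka--Zhang \cite{BBPZ26}. For $d=3$ it is an open
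problem, and for $d=2$ it is false.

Our main theorem treats $d=2$ for three homogeneous varieties. A \emph{quadric
section} of $Y$ is a divisor cut out by a quadric in the minimal embedding of $Y$.

\begin{theorem}[See Theorem \ref{thm:rational}]
Let $Y$ be $\Gr(2,6)$, the spinor tenfold $\Sp$, or the Cayley plane $\OP$.
Every smooth quadric section $X$ of $Y$ is rational. So is the double cover of
$Y$ branched along $X$.
\end{theorem}

These $X$ are Fano manifolds of Picard rank one, of dimensions $7$, $9$, $15$
and degrees $28$, $24$, $156$. The first two are Fano manifolds of Calabi--Yau
Hodge type in the sense of Iliev--Manivel \cite{IM15}, as is the cubic
sevenfold. For $\Gr(2,6)$ we also settle all other degrees.

\begin{theorem}[See Theorem \ref{thm:classification}]
A very general hypersurface of degree $d$ in $\Gr(2,6)$ is stably rational if
and only if $d\le 2$.
\end{theorem}

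\subsection{The difficulty in degree two}
Let $\dim V=n$ and let $H\subset V$ be a hyperplane. The map $U\mapsto U\cap H$
makes a quadric section $X\subset\Gr(2,V)$ birational to a quadric bundle over
$\PP(H)$. For $n=6$ the generic fiber is defined by a form of rank $5$ over a
field of transcendence degree $4$, so the Tsen--Lang theorem gives no section.

We find a section by choosing $H$ specially. For a general $X$ there is an $H$
on which the equation of $X$ has rank $6$ modulo the Pl\"ucker relations. This
is ten conditions on ten parameters, and we verify that they can be met. The
resulting section lies over the indeterminacy locus $X\cap\Gr(2,H)$.

For $\Sp$ and $\OP$ we find instead a root subgroup along whose orbits the
equation of $X$ has degree one. For $\OP$ this requires a $\PP^5$ in $X$, which
is $21$ conditions on $21$ parameters.

\subsection{Earlier work on hypersurfaces of Grassmannian varieties}
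The closest results known to us are the following.
\begin{itemize}
\item A general hyperplane section of $\Gr(2,n)$ is rational; see
\cite[Section 1.4]{Y24}.
\item Smooth quadric sections of $\Gr(2,4)$ are classically rational. Those of
$\Gr(2,5)$, the Gushel--Mukai fivefolds, are rational by
\cite[Proposition 4.2]{DK18}.
\item A very general cubic section of $\Gr(2,4)$ is not stably rational
\cite{HT19}. The same statement for $\Gr(2,5)$ is attributed to Ottem in
\cite{Y24}.
\item In degree at least four, stable irrationality follows from
\cite{Y24,H26,BBPZ26}. Earlier logarithmic bounds for general Grassmannians are
due to Lange--Zhang \cite{LZ}.
\end{itemize}
Quadrics of low rank containing a Gushel--Mukai variety are central in
\cite{DK18}. The section that we construct is a linear congruence of lines in
$\PP^4$, a classical object studied by Castelnuovo. Our argument for $d\geq3$
applies Schreieder's method \cite{S19}, together with the rescaling of normal
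directions along a toric subvariety used in \cite{BBPZ26}.

We do not decide whether a very general quadric section of $\Gr(2,n)$ is stably
rational for $n\geq7$. For $n=7$ our construction would impose $28$ conditions on
$21$ parameters. In that range we prove only that smooth rational members exist
(Theorem \ref{thm:special}). We obtain nothing on cubic hypersurfaces in
projective space.

\subsection{Outline of the paper}
Section 2 contains two reduction lemmas. Section 3 constructs the section for
$\Gr(2,6)$, and Section 4 treats root subgroups. Section 5 deduces the main
theorems.

\section{Reduction to a computation at one point}

We use the following notation throughout.
\begin{itemize}
\item $Y\subset\PP(W)$ is a homogeneous variety of dimension at least $2$ in its
minimal embedding, and $\mathcal Q=\Sym^2W^\vee$.
\item For $Q\in\mathcal Q$, we write $B_Q$ for the symmetric bilinear form with
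$B_Q(w,w)=Q(w)$.
\item $X_Q=Y\cap\{Q=0\}$, and $X'_Q$ is the double cover of $Y$ obtained by
adjoining $\sqrt Q$.
\item $\mathcal Q^\circ\subset\mathcal Q$ is the dense open set where $X_Q$ is a
smooth divisor. For such $Q$, both $X_Q$ and $X'_Q$ are smooth and irreducible.
\item $\iota$ denotes contraction, and $[i_1\cdots i_r]$ denotes
$e_{i_1}\wedge\dots\wedge e_{i_r}$.
\end{itemize}

\begin{lemma}\label{lem:dominant}
Let $T$ and $M$ be smooth varieties, let $\Sigma\subset M$ be a smooth locally
closed subvariety, and let $\Psi\colon\mathcal Q\times T\to M$ be a morphism.
Suppose that $\Psi(Q_0,t_0)\in\Sigma$ and that $\Psi(Q_0,\cdot)$ is transverse to
$\Sigma$ at $t_0$. Let $\Omega$ be an open neighbourhood of $(Q_0,t_0)$. Then for
general $Q\in\mathcal Q$ there is $t\in T$ with $(Q,t)\in\Omega$ and
$\Psi(Q,t)\in\Sigma$.
\end{lemma}

\begin{proof}
By the Jacobian criterion, $\Psi^{-1}(\Sigma)\to\mathcal Q$ is smooth at
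$(Q_0,t_0)$. Hence the image of $\Omega\cap\Psi^{-1}(\Sigma)$ contains a nonempty
open set.
\end{proof}

\begin{lemma}\label{lem:specialize}
If $X_Q$ is rational for general $Q$, then it is rational for every
$Q\in\mathcal Q^\circ$. The same holds for $X'_Q$.
\end{lemma}

\begin{proof}
In a smooth projective family of complex varieties, the locus of rational fibers
is a countable union of closed subsets. This follows from the theorem of
Kontsevich--Tschinkel \cite{KT19}; see also \cite[Section 4.1]{NO21}. If such a
union contains a dense open subset of $\mathcal Q^\circ$, then one of its members
is $\mathcal Q^\circ$, because $\C$ is uncountable.
\end{proof}

\section{Quadric bundles attached to $\Gr(2,6)$}

In this section $\dim V=6$, $W=\Lambda^2V$ and $Y=\Gr(2,V)$. For a hyperplane
$H\subset V$ and $\varphi\in(\Lambda^4H)^\vee$, define the Pl\"ucker quadric
$P_\varphi$ on $\Lambda^2H$ by $P_\varphi(\kappa)=\varphi(\kappa\wedge\kappa)$. It
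vanishes on decomposable vectors.

\begin{proposition}\label{prop:section}
Let $Q\in\mathcal Q^\circ$. Suppose that there is a hyperplane $H\subset V$ with
the following properties.
\begin{enumerate}
\item The form $Q|_{\Lambda^2H}+P_\varphi$ has rank $6$ for some $\varphi$.
\item The form $Q$ is nondegenerate on $p_0\wedge V$ for some nonzero $p_0\in H$.
\end{enumerate}
Then $X_Q$ and $X'_Q$ are rational.
\end{proposition}

\begin{proof}
Let $L=\C(\PP(H))$, and let $p\in H_L$ represent the generic point. The generic
fiber of
\[
Y\setminus\Gr(2,H)\longrightarrow\PP(H),\qquad U\longmapsto U\cap H,
\]
is $\PP(p\wedge V_L)\setminus\PP(p\wedge H_L)$. Let $q$ be the restriction of $Q$
to the five-dimensional space $p\wedge V_L$. It is nondegenerate by (2). So the
function fields of $X_Q$ and $X'_Q$ are those of the smooth quadrics over $L$
defined by $q$ and $q\perp\langle-1\rangle$. Since $L$ is purely transcendental
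over $\C$, it suffices to show that $q$ is isotropic.

By (1), there are linear forms $\ell_i,\ell_i'$ on $\Lambda^2H$ such that
\[
Q|_{\Lambda^2H}+P_\varphi=\ell_1\ell_1'+\ell_2\ell_2'+\ell_3\ell_3'.
\]
The space $p\wedge H_L$ has dimension $4$, so it contains a nonzero vector
$\kappa$ on which $\ell_1,\ell_2,\ell_3$ vanish. This vector is decomposable, so
$P_\varphi(\kappa)=0$. Hence $q(\kappa)=0$.
\end{proof}

To show that a general $Q$ satisfies these hypotheses, we fix the following data.
\begin{itemize}
\item $e_0,\dots,e_5$ is a basis of $V$, and $H_0=\langle e_1,\dots,e_5\rangle$.
\item $K\subset\Lambda^2H_0$ is the subspace with basis
\[
\kappa_1=e_1\wedge e_2,\quad \kappa_2=e_1\wedge e_5,\quad
\kappa_3=e_3\wedge e_4,\quad \kappa_4=(e_2+e_3)\wedge(e_4+e_5).
\]
\item $b\colon K\to H_0^\vee$ is the linear map sending
$\kappa_1,\kappa_2,\kappa_3,\kappa_4$ to $e_1^*,e_5^*,e_3^*,e_4^*$, respectively.
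\end{itemize}

\begin{lemma}\label{lem:computation}
The following statements hold.
\begin{enumerate}
\item[(a)] The linear map $\Theta\colon\Sym^2K\to\Lambda^4H_0\oplus H_0$ with
$\Theta(\kappa^2)=(\kappa\wedge\kappa,\ \iota_{b(\kappa)}\kappa)$ is an isomorphism.
\item[(b)] For $p_0=e_1+e_3$, we have $K\cap(p_0\wedge H_0)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The five products
\begin{gather*}
\kappa_1\wedge\kappa_3=[1234],\qquad
\kappa_2\wedge\kappa_3=[1345],\qquad
\kappa_3\wedge\kappa_4=[2345],\\
\kappa_1\wedge\kappa_4=[1234]+[1235],\qquad
\kappa_2\wedge\kappa_4=[1245]+[1345]
\end{gather*}
form a basis of $\Lambda^4H_0$, and the other five products vanish. So the kernel
of the first component of $\Theta$ has the basis
\[
\kappa_1^2,\quad 2\kappa_1\kappa_2,\quad \kappa_2^2,\quad \kappa_3^2,\quad \kappa_4^2 .
\]
The second component sends these to $e_2,\ e_5,\ -e_1,\ e_4,\ -(e_2+e_3)$, which
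form a basis of $H_0$.

(b) If $\sum c_i\kappa_i$ is decomposable, the computation in (a) gives
$c_ic_j=0$ for all $i<j$ with $(i,j)\neq(1,2)$. The plane of a nonzero
decomposable vector of $K$ therefore lies in one of
\[
\langle e_1,e_2,e_5\rangle,\qquad \langle e_3,e_4\rangle,\qquad
\langle e_2+e_3,\,e_4+e_5\rangle .
\]
None of these contains $p_0$.
\end{proof}

\begin{proposition}\label{prop:hyperplane}
A general $Q\in\mathcal Q$ satisfies the hypotheses of Proposition
\ref{prop:section}.
\end{proposition}

\begin{proof}
For $\lambda\in H_0^\vee$, define $j_\lambda\colon H_0\to V$ by
$j_\lambda(h)=h+\lambda(h)e_0$. Then
$\Lambda^2j_\lambda(\kappa)=\kappa+e_0\wedge\iota_\lambda\kappa$. Put
$T=H_0^\vee\times(\Lambda^4H_0)^\vee$ and $M=\Sym^2(\Lambda^2H_0)^\vee$, and define
\[
\Psi(Q,\lambda,\varphi)=Q\circ\Lambda^2j_\lambda+P_\varphi .
\]
Let $\Sigma\subset M$ be the locus of forms of rank exactly $6$. It is smooth. At
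a form with kernel $K$, restriction to $K$ identifies its normal space with
$\Sym^2K^\vee$.

By Lemma \ref{lem:computation}(b), we can choose a complement $C$ of $K$ in
$\Lambda^2H_0$ containing $p_0\wedge H_0$. Then
\[
W=K\oplus C\oplus(e_0\wedge H_0),\qquad p_0\wedge V\subset C\oplus(e_0\wedge H_0).
\]
Define $Q_0$ by taking a general form on $C\oplus(e_0\wedge H_0)$ and requiring
\[
B_{Q_0}(K,\Lambda^2H_0)=0,\qquad
B_{Q_0}(\kappa,e_0\wedge h)=b(\kappa)(h)\quad(\kappa\in K,\ h\in H_0).
\]
Then $Q_0$ is nondegenerate on $C$ and on $p_0\wedge V$. In particular
$\Psi(Q_0,0,0)$ lies in $\Sigma$ and has kernel $K$.

The differential of $\Psi(Q_0,\cdot)$ at the origin, followed by restriction to
$K$, sends $(\lambda,\varphi)$ to the form
\[
\kappa\longmapsto 2b(\kappa)(\iota_\lambda\kappa)+\varphi(\kappa\wedge\kappa)
=-2\lambda(\iota_{b(\kappa)}\kappa)+\varphi(\kappa\wedge\kappa).
\]
Up to rescaling $\lambda$, this is the transpose of $\Theta$. It is surjective by
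Lemma \ref{lem:computation}(a).

Now apply Lemma \ref{lem:dominant}, with $\Omega$ the open set where $Q$ is
nondegenerate on $j_\lambda(p_0)\wedge V$. For general $Q$ we obtain
$(\lambda,\varphi)$ such that $H=j_\lambda(H_0)$ has both required properties.
\end{proof}

\section{Root subgroups and linear subspaces}

In this section $Y$ is $\Gr(2,n)$ with $n\geq4$, or $\Sp$, or $\OP$. We use the
following notation and standard facts.
\begin{itemize}
\item $G$ is the simply connected group of type $A_{n-1}$, $D_5$ or $E_6$,
respectively, and $\g$ is its Lie algebra. The representation $W$ is minuscule,
so every weight line of $W$ is a point of $Y$.
\item The coroot of the highest root gives gradings
\[
\g=\g_{-2}\oplus\dots\oplus\g_2,\qquad W=W_{-1}\oplus W_0\oplus W_1 .
\]
We put $E=W_1$.
\item The spaces $\g_2=\C N$ and $\g_{-2}=\C N^-$ are lines. On $W$ we have
$N^2=0$ and $N(W)=E$. The maps $N\colon W_{-1}\to E$ and $N^-\colon E\to W_{-1}$
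are isomorphisms, which we scale to be mutually inverse.
\item The open Schubert cell of $Y$ is a principal homogeneous space under a
vector group $\exp(\mathfrak u)$ with $N\in\mathfrak u$.
\item We fix a nonzero weight vector $y_0\in W_{-1}$.
\end{itemize}

\begin{proposition}\label{prop:linear}
Let $Q\in\mathcal Q^\circ$ satisfy $Q|_E=0$ and $B_Q(y_0,Ny_0)\neq0$. Then $X_Q$
and $X'_Q$ are rational.
\end{proposition}

\begin{proof}
Write $\mathfrak u=\mathfrak u'\oplus\C N$. Let $y_1\in W$ represent a point of
the open cell, and put $y(u)=\exp(u)y_1$ for $u\in\mathfrak u'$. The map
$(u,s)\mapsto[y(u)+sNy(u)]$ identifies $\mathfrak u'\times\C$ with the open cell.
Since $Ny(u)\in E$, we have
\[
Q\bigl(y(u)+sNy(u)\bigr)=a(u)+s\,c(u),
\]
where $a(u)=Q(y(u))$ and $c(u)=2B_Q(y(u),Ny(u))$.

The value of $B_Q(y,Ny)$ does not change when $y$ is replaced by $y+sNy$. If $c$
were zero, then $B_Q(y,Ny)$ would vanish on the open cell and hence at $y_0$. So
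$c\neq0$. The equation $a+sc=0$ of $X_Q$ and the equation $w^2=a+sc$ of $X'_Q$
can both be solved for $s$.
\end{proof}

For $\Sp$ and $\OP$, we use the branching to
$\mathfrak{sl}_2\times\mathfrak{sl}_2\times\mathfrak{sl}_4$ and to
$\mathfrak{sl}_2\times\mathfrak{sl}_6$, respectively. It gives the following
identifications.
\[
\begin{array}{c|c|c|c}
Y&\dim E&\g_{-1}&W_0\\ \hline
\Sp&4&\C^2\otimes\Lambda^2E^\vee&\C^2\otimes E^\vee\\
\OP&6&\Lambda^3E^\vee&\Lambda^2E^\vee
\end{array}
\]
The action $\g_{-1}\otimes E\to W_0$ is nonzero, since $W$ is irreducible. By
equivariance it is contraction, up to a nonzero scalar. For a linear map
$b\colon E\to W_0^\vee$, define
\[
\delta_b\colon\g_{-1}\to\Sym^2E^\vee,\qquad \delta_b(\xi)(x)=b(x)(\xi x).
\]

\begin{lemma}\label{lem:corank}
The following statements hold.
\begin{enumerate}
\item[(a)] For $Y=\Sp$, there is $b$ such that $\delta_b$ is surjective.
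\item[(b)] For $Y=\OP$, there is $b$ such that the image of $\delta_b$ has
codimension one.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Here $b$ is a pair $(b_1,b_2)$ of endomorphisms of $E$. Up to a scalar, the
transpose of $\delta_b$ sends $x^2$ to $(x\wedge b_1x,\ x\wedge b_2x)$. Its kernel
consists of the symmetric $4\times4$ matrices $S$ such that $b_1S$ and $b_2S$ are
symmetric. Take $b_1$ diagonal with distinct eigenvalues, so that $S$ must be
diagonal. Take $b_2$ to be the matrix of a $4$-cycle. Then $S=0$.

(b) Here $b$ is a map $E\to\Lambda^2E$. Up to a scalar, the transpose of
$\delta_b$ is
\[
\theta\colon\Sym^2E\to\Lambda^3E,\qquad \theta(xx')=x\wedge b(x')+x'\wedge b(x).
\]
The dimensions are $21$ and $20$, so we must make $\theta$ surjective.

Index a basis $e_i$ of $E$ by $i\in(\ZZ/7)^\times$, and give $e_i$ the weight $i$.
For parameters $\alpha_i,\beta_i\in\C$, put
\[
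b(e_i)=\alpha_i\,e_{2i}\wedge e_{6i}+\beta_i\,e_{3i}\wedge e_{5i}.
\]
Then $\theta$ preserves weights in $\ZZ/7$. Surjectivity in each weight is an open
condition on the parameters, so it suffices to show that each of these conditions
is nonempty. Multiplying the indices by a unit permutes the parameters and acts
transitively on the nonzero weights. It remains to treat the weights $1$ and $0$.

The weight $1$ part of $\Lambda^3E$ has the basis $[134],[125],[456]$. If all
$\alpha_i=1$ and all $\beta_i=0$, then
\[
\theta(e_4^2)=\pm2[134],\qquad \theta(e_2e_6)=\pm[125]\pm[456],\qquad
\theta(e_3e_5)=\pm[456].
\]
These vectors are independent.

The weight $0$ part has the basis $[124],[356]$, and
\[
\theta(e_1e_6)=\pm\beta_6[124]\pm\beta_1[356],\qquad
\theta(e_2e_5)=\pm\beta_5[124]\pm\beta_2[356].
\]
These vectors are independent when $\beta_2=\beta_6=1$ and $\beta_1=\beta_5=0$.
\end{proof}

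\begin{proposition}\label{prop:translate}
Let $Y$ be $\Sp$ or $\OP$. For general $Q\in\mathcal Q$, there is $g\in G$ such
that $Q\circ g$ satisfies the hypotheses of Proposition \ref{prop:linear}.
\end{proposition}

\begin{proof}
Define $\Psi\colon\mathcal Q\times G\to\Sym^2E^\vee$ by $\Psi(Q,g)=(Q\circ g)|_E$,
and put $\Sigma=\{0\}$. Choose $b$ as in Lemma \ref{lem:corank}. A general
$r\in\Sym^2E^\vee$ satisfies $r(Ny_0)\neq0$ and spans $\Sym^2E^\vee$ together with
the image of $\delta_b$. Choose $Q_0$ such that, for all $x\in E$ and $w\in W_0$,
\[
Q_0(x)=0,\qquad B_{Q_0}(x,w)=b(x)(w),\qquad B_{Q_0}(x,N^-x)=r(x).
\]
This is possible because the three conditions concern different blocks of $B_{Q_0}$.

The differential of $\Psi(Q_0,\cdot)$ at the identity sends $\xi\in\g$ to the form
$x\mapsto2B_{Q_0}(x,\xi x)$. Its image contains $r$ and the image of $\delta_b$,
so it is surjective. Moreover $B_{Q_0}(y_0,Ny_0)=r(Ny_0)\ne0$. We conclude by
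Lemma \ref{lem:dominant}, with $\Omega$ defined by $B_{Q\circ g}(y_0,Ny_0)\neq0$.
\end{proof}

\section{Application: Rationality and stable rationality of hypersurfaces}

\begin{theorem}\label{thm:rational}
Let $Y$ be $\Gr(2,6)$, $\Sp$ or $\OP$. Then $X_Q$ and $X'_Q$ are rational for
every $Q\in\mathcal Q^\circ$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:specialize}, we may take $Q$ general. For $\Gr(2,6)$, apply
Propositions \ref{prop:hyperplane} and \ref{prop:section}. In the other two cases,
apply Propositions \ref{prop:translate} and \ref{prop:linear}. Replacing $Q$ by
$Q\circ g$ does not change the isomorphism classes of $X_Q$ and $X'_Q$.
\end{proof}

\begin{theorem}\label{thm:special}
For every $n\geq4$, the Grassmannian $\Gr(2,n)$ has smooth rational quadric sections.
\end{theorem}

\begin{proof}
In the notation of Section 4, $E=v\wedge H$ for a nonzero vector $v$ and a
hyperplane $H\ni v$ in $\C^n$. So $\Lambda=\PP(E)\cong\PP^{n-3}$ lies in $Y$. Let
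$Q$ be general among the forms vanishing on $E$. Then $B_Q(y_0,Ny_0)\neq0$, and
$X_Q$ is smooth away from $\Lambda$ by Bertini's theorem.

The forms vanishing on $E$ generate the twisted conormal bundle
$\mathcal N^\vee_{\Lambda/Y}(2)$, whose rank $n-1$ exceeds $\dim\Lambda$. The
section defined by $Q$ therefore vanishes nowhere, so $X_Q$ is smooth along
$\Lambda$. Proposition \ref{prop:linear} applies.
\end{proof}

For $d\geq3$ we use Schreieder's criterion in the following form.

\begin{theorem}[{\cite{S19}; see \cite[Theorem 2.1, Lemma 2.2]{BBPZ26}}]\label{thm:S}
Let $R$ be a discrete valuation ring with residue field $\C$. Let $\mathcal X$ be
a proper flat $R$-scheme with integral geometric generic fiber. Let $Z$ be a
component of the special fiber $\mathcal X_0$ along which $\mathcal X_0$ is
generically reduced. Let $Z\to\PP^m$, $m\geq1$, be a surjective morphism whose
generic fiber is a smooth quadric $Z_L$ over $L=\C(\PP^m)$. Suppose that there are
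a smooth integral closed subvariety $D\subset Z_L$ and a class
$\alpha\in H^m(L,\ZZ/2)$ with the following properties.
\begin{enumerate}
\item The pullback of $\alpha$ to $\C(Z)$ is nonzero and unramified over $\C$.
\item The class $\alpha$ vanishes over $L(D)$.
\item The scheme $\mathcal X_0$ is smooth at every point of $Z_L\setminus D$.
\end{enumerate}
Then no smooth proper variety birational to the geometric generic fiber of
$\mathcal X$ has an integral decomposition of the diagonal. In particular, that
fiber is not stably rational.
\end{theorem}

We fix the following data.
\begin{itemize}
\item $L=\C(x,y,z)$, $\alpha=(x,y,z)\in H^3(L,\ZZ/2)$, and $\Pi$ is the Pfister
form of $\alpha$.
\item $t\in\C$ is transcendental over $\Q$.
\item $\gamma=x+x^{-1}+y+z+xz+x^{-1}y+yz$ and $f=\gamma^2-t^2yz$.
\item $\sigma=\langle x,y,z,xz,yz\rangle$, so that $\sigma\perp\langle1\rangle$ is
a subform of $\Pi$.
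\item $Z_L\subset\PP^5_L$ is the quadric
$\sigma(\eta_1,\dots,\eta_5)+f\eta_0^2=0$, and $D=Z_L\cap\{\eta_0=0\}$.
\end{itemize}

\begin{lemma}\label{lem:unramified}
The following statements hold.
\begin{enumerate}
\item[(a)] If $\alpha$ is ramified at a discrete valuation $v$ of $L$ over $\C$,
then $f$ is a square in the completion $L_v$.
\item[(b)] The class $\alpha$ is unramified on $L(Z_L)$ and vanishes over $L(D)$.
\item[(c)] The class $\alpha$ is nonzero over $L(Z_L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $(a,b,c)=(v(x),v(y),v(z))$, which is not zero. Choose a basis
$x_1,x_2,x_3$ of the group of Laurent monomials with $v(x_2)=v(x_3)=0$. Then
$\alpha=(x_1,x_2,x_3)$, and its residue is $v(x_1)(\bar x_2,\bar x_3)$. Since the
residue is nonzero, Tsen's theorem shows that $\bar x_2$ and $\bar x_3$ are
algebraically independent. Hence
\[
v(\gamma)=\mu:=\min\{a,\,-a,\,b,\,c,\,a+c,\,b-a,\,b+c\}.
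\]
Suppose that $2\mu\geq b+c$. The pairs $(b,c)$ and $(a+c,b-a)$ both have sum
$b+c$, so all four entries equal $\mu$. Thus $a=0$ and $\mu\le0$. On the other
hand $2\mu=b+c\geq\mu$. This gives $a=b=c=0$, a contradiction. Therefore
$v(yz/\gamma^2)>0$, and Hensel's lemma applies.

(b) The symbol $\alpha$ vanishes over every field over which $\Pi$ is isotropic,
and in particular over $L(D)$. Suppose that it is ramified at a discrete valuation
$w$ of $L(Z_L)$ over $\C$. Then it is ramified at $v=w|_L$. By (a), the form
$\sigma\perp\langle f\rangle$ is a subform of $\Pi$ over $L_v$. So $\Pi$ is
isotropic over $L(Z_L)_w$ and $\alpha$ vanishes there, a contradiction.

(c) Nonvanishing is preserved by extensions of algebraically closed constant
fields. So it suffices to prove it with $\C$ replaced by an arbitrary finite
extension of $\overline\Q(t)$. Take a place over $t=\infty$ and rescale $\eta_0$.
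The quadric then has the smooth reduction $\sigma\perp\langle-yz\rangle$ over
$\overline\Q(x,y,z)$. This form is isotropic, so its function field is purely
transcendental over $\overline\Q(x,y,z)$. The class $\alpha$ specializes to the
nonzero symbol $(x,y,z)$ over that field.
\end{proof}

\begin{theorem}\label{thm:classification}
A very general hypersurface of degree $d$ in $\Gr(2,6)$ is rational if $d\le2$,
and is not stably rational if $d\geq3$.
\end{theorem}

\begin{proof}
The case $d=1$ was recalled in the introduction, and the case $d=2$ is Theorem
\ref{thm:rational}. Let $d\geq3$. On the standard affine chart, the Pl\"ucker
coordinates are, up to sign,
\[
1,\qquad u_i,\qquad v_i,\qquad p_{ij}=u_iv_j-u_jv_i\qquad(1\le i,j\le4).
\]
A polynomial of degree at most $d$ in these defines a section of $\mathcal O(d)$. Put
\[
(x,y,z)=(u_1,u_3,v_4),\qquad (\ell_1,\dots,\ell_5)=(u_2,\,u_4,\,v_1,\,v_3,\,p_{12}-1).
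\]
These are coordinates on the open set $x\neq0$, because
$v_2=(1+\ell_5+\ell_1\ell_3)/x$. Also put
\begin{align*}
(m_1,\dots,m_5)&=(u_1,\,u_3,\,v_4,\,p_{14},\,p_{34}),\\
\Gamma&=u_1+v_2+u_3+v_4+p_{14}+p_{32}+p_{34}.
\end{align*}
On $\ell_1=\dots=\ell_5=0$, the $m_i$ restrict to the coefficients of $\sigma$, and
$\Gamma$ restricts to $\gamma$.

Let $F$ be a section of $\mathcal O(d)$ defining a smooth hypersurface. Over
$R=\C[\tau]_{(\tau)}$, consider the section
\[
F_\tau=\sum_{i=1}^5m_i\ell_i^2+\tau^2(\Gamma^2-t^2p_{34})+\tau^3F .
\]
It defines a smooth hypersurface $X_\tau$ over $\C(\tau)$, since the member at
$\tau=\infty$ is smooth. Substitute $\ell_i=\tau\eta_i$. Then $\tau^{-2}F_\tau$
lies in $R[x^{\pm1},y,z,\eta_1,\dots,\eta_5]$, and it reduces to $\sigma(\eta)+f$
modulo $\tau$.

Let $\mathcal X$ be the closure of its zero scheme in $\PP^3_R\times_R\PP^5_R$.
This scheme is flat over $R$. Its generic fiber is geometrically integral and
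birational to $X_\tau$. Over the generic point of $\PP^3$, its special fiber is
defined by
\[
\eta_0^{\,e}\bigl(\sigma(\eta)+f\eta_0^2\bigr)=0
\]
for some $e\geq0$. So condition (3) of Theorem \ref{thm:S} holds for the closure
$Z$ of $Z_L$. Conditions (1) and (2) are Lemma \ref{lem:unramified}. Hence $X_\tau$
is not geometrically stably rational.

In the family of smooth hypersurfaces of degree $d$, the geometrically stably
rational fibers are parametrized by a countable union of closed subsets
\cite[Corollary 4.1.2]{NO21}. We have shown that each of these subsets is proper,
which proves the theorem.
\end{proof}

\begin{thebibliography}{BBPZ26}

\bibitem[BBPZ26]{BBPZ26} C.~B\"ohning, H.-C.~Graf von Bothmer, A.~Pirutka and
Z.~Zhang, \emph{Stable irrationality of quartic hypersurfaces}, arXiv:2611.15702.

\bibitem[DK18]{DK18} O.~Debarre and A.~Kuznetsov, \emph{Gushel--Mukai varieties:
classification and birationalities}, Algebr. Geom. \textbf{5} (2018), 15--76.

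\bibitem[H26]{H26} J.~Hotchkiss, \emph{The rationality problem for hypersurfaces
of degree at least five}, arXiv:2610.10509.

\bibitem[HT19]{HT19} B.~Hassett and Yu.~Tschinkel, \emph{On stable rationality of
Fano threefolds and del Pezzo fibrations}, J. Reine Angew. Math. \textbf{751}
(2019), 275--287.

\bibitem[IM15]{IM15} A.~Iliev and L.~Manivel, \emph{Fano manifolds of Calabi--Yau
Hodge type}, J. Pure Appl. Algebra \textbf{219} (2015), 2225--2244.

\bibitem[KT19]{KT19} M.~Kontsevich and Yu.~Tschinkel, \emph{Specialization of
birational types}, Invent. Math. \textbf{217} (2019), 415--432.

\bibitem[LZ25]{LZ} J.~Lange and G.~Zhang, \emph{Torsion order and irrationality of
complete intersections}, preprint, 2025.

\bibitem[NO21]{NO21} J.~Nicaise and J.~C.~Ottem, \emph{A refinement of the motivic
volume, and specialization of birational types}, in: Rationality of varieties,
Progr. Math. \textbf{342}, Birkh\"auser, 2021.

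\bibitem[NO22]{NO22} J.~Nicaise and J.~C.~Ottem, \emph{Tropical degenerations and
stable rationality}, Duke Math. J. \textbf{171} (2022), 3023--3075.

\bibitem[NS19]{NS19} J.~Nicaise and E.~Shinder, \emph{The motivic nearby fiber and
degeneration of stable rationality}, Invent. Math. \textbf{217} (2019), 377--413.

\bibitem[S19]{S19} S.~Schreieder, \emph{Stably irrational hypersurfaces of small
slopes}, J. Amer. Math. Soc. \textbf{32} (2019), 1171--1199.

\bibitem[Y24]{Y24} T.~Yoshino, \emph{Stable rationality of hypersurfaces of mock
toric variety II}, arXiv preprint, 2024.

\end{thebibliography}
\end{document}
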